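# A Hausdorff topological loop on which every continuous real function is constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every Hausdorff topological group is completely regular. For Hausdorff topological loops, and more generally for rectifiable spaces, only regularity was known. We construct in ZFC an infinite Hausdorff topological loop on which every continuous real-valued function is constant. It has the strong Pytkeev property, an $\omega^\omega$-base and a $G_\delta$-diagonal. We also construct a submetrizable topological loop that is not completely regular.

## 1. Introduction

A *topological quasigroup* is a nonempty space with continuous binary operations $\cdot,\backslash,/$ such that
$$ab=c\iff b=a\backslash c\iff a=c/b .$$
A *topological loop* is a topological quasigroup with a two-sided unit. A space $Z$ is *rectifiable* if some homeomorphism of $Z^2$ preserves the first coordinate and carries $Z\times\{e\}$ onto the diagonal, for some $e\in Z$. Every topological loop is rectifiable.

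A basic question about these classes is whether Pontryagin's theorem survives the loss of associativity:

> Is every Hausdorff topological loop, or every Hausdorff rectifiable space, completely regular?

For background see [9] and [1, §4]. The following results were known.

* Hausdorff topological quasigroups are regular (Mal'tsev [11]; see [13, Proposition 1]). Gul'ko [6] proved that rectifiable $T_0$-spaces are regular, and that they are metrizable if first countable.
* Gul'ko [7] proved that a rectifiable space is completely regular when a natural family of neighbourhoods of its diagonal is a quasi-uniformity.
* Free topological loops over Tychonoff spaces are functionally Hausdorff (Świerczkowski [14]).
* The parallel problem for regular paratopological groups has a positive answer (Banakh and Ravsky [4]).

The best substitutes for first countability in Gul'ko's theorem use the following notion of Tsaban and Zdomskyy [15]. A space has the *strong Pytkeev property* if every point $z$ has a countable family $\mathcal N$ of sets such that, for every neighbourhood $O$ of $z$ and every set $D$ accumulating at $z$, some $N\in\mathcal N$ lies in $O$ and has infinite intersection with $D$. Here $D$ *accumulates* at $z$ if every neighbourhood of $z$ contains infinitely many points of $D$.

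A Hausdorff rectifiable space with this property is paracompact if it is sequential (Banakh and Repovš [5]) and has a countable network if it is separable (Banakh [2]). It is metrizable if it is locally narrow or has countable fan open-tightness (Banakh and Leiderman [3, §5]). In all these cases it is completely regular.

We answer the question negatively, even for loops with the strong Pytkeev property. Recall that a space has an *$\omega^\omega$-base* if each point has a neighbourhood base $(U_\alpha)_{\alpha\in\omega^\omega}$ with $U_\beta\subseteq U_\alpha$ whenever $\alpha\le\beta$.

**Theorem A.** *There is a Hausdorff (hence regular) topological loop $L$ of cardinality $\mathfrak c$ on which every continuous real-valued function is constant. Moreover, $L$ has the strong Pytkeev property, an $\omega^\omega$-base and a $G_\delta$-diagonal.*

**Theorem B.** *There is a topological loop that admits a continuous injection into the Cantor set and is not completely regular. It has the strong Pytkeev property and an $\omega^\omega$-base.*

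In particular, $L$ has no nonconstant continuous map to any Hausdorff topological group. It also shows that a rectifiable space of countable pseudocharacter, unlike a topological group, need not be submetrizable.

**Plan.** Section 3 describes a space $X$ with two "ends" that no continuous function separates. Section 4 gives a method for turning a many-valued multiplication into a topological quasigroup. Section 5 uses this method to join any two points of a quasigroup by a copy of $X$ in a new quasigroup. Section 6 iterates the construction and passes to a limit.

It suffices to construct quasigroups. For any element $u$ of a topological quasigroup, the operation $a\circ b=(a/u)(u\backslash b)$ makes the same space a topological loop with unit $uu$.

## 2. Two auxiliary classes of spaces

Call a space *coded* if it admits a continuous injection into $2^\omega$, or equivalently if countably many clopen sets separate its points. Subspaces, countable sums and countable products of coded spaces are coded.

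The next notion is needed only for the strong Pytkeev property and the $\omega^\omega$-base. Call $Z$ *tame* if for every $z\in Z$ there are a Polish space $P$ and sets $U_\lambda\subseteq Z$, $\lambda\in P$, such that:

* **(T1)** $\{\lambda: y\in U_\lambda\}$ is open for every $y\in Z$;
* **(T2)** the sets $U_K=\bigcap_{\lambda\in K}U_\lambda$, for compact $K\subseteq P$, form a neighbourhood base at $z$.

Neighbourhoods need not be open. For a compact space $\Omega$, let $LC(\Omega,Z)$ be the space of locally constant maps with the compact-open topology. If $\varphi$ takes the values $z_1,\dots,z_r$ on the clopen sets $\Omega_1,\dots,\Omega_r$, then its basic neighbourhoods are the sets $\{\psi:\psi(\Omega_i)\subseteq O_i\text{ for all }i\}$, where $O_i$ is a neighbourhood of $z_i$.

**Lemma 1.** *First countable spaces are tame. Tameness passes to subspaces, to countable products, and from $Z$ to $LC(\Omega,Z)$. Every tame space has an $\omega^\omega$-base and the strong Pytkeev property.*

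*Proof.* For first countable spaces take $P=\omega$. The case of subspaces is clear. For a product, take the topological sum of the parameter spaces and the preimages of the sets $U_\lambda$ under the projections. At $\varphi\in LC(\Omega,Z)$ as above, take the sum of the parameter spaces $P_i$ of the points $z_i$, and the sets $\{\psi:\psi(\Omega_i)\subseteq U_\lambda\}$ for $\lambda\in P_i$. Condition (T1) holds because $\psi(\Omega_i)$ is finite.

Now let $P$ witness tameness at $z$. Fix a complete metric and a dense sequence $(d_i)$ in $P$. The compact sets
$$K_\alpha=\bigcap_n\bigcup_{i\le\alpha(n)}\overline B(d_i,2^{-n})$$
increase with $\alpha$, and every compact set lies in one of them. So $(U_{K_\alpha})$ is an $\omega^\omega$-base at $z$.

The last argument follows the pattern of [3, §2]. Fix a countable base of $P$. Let $\mathcal N$ consist of the sets $U_B=\bigcap_{\lambda\in B}U_\lambda$, where $B$ is a finite union of basic sets. Let $K$ be compact and let $D$ accumulate at $z$. Choose such finite unions $B_0\supseteq B_1\supseteq\dots\supseteq K$, with $B_n$ inside the $2^{-n}$-neighbourhood of $K$. By (T1), the sets $U_{B_n}$ increase to $U_K$.

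Suppose that every $D\cap U_{B_n}$ is finite. For each $n$ and each $y\in D\cap(U_{B_{n+1}}\setminus U_{B_n})$, choose $\lambda_y\in B_n$ with $y\notin U_{\lambda_y}$. Adding all the points $\lambda_y$ to $K$ gives a compact set $K'$. Then $D\cap U_{K'}\subseteq D\cap U_{B_0}$ is finite, a contradiction. ∎

## 3. A space with two inseparable ends

The space below is a chain of variants of Heath's V-space [8]. Chaining non-normal spaces is the classical way to destroy complete regularity; see for example [12].

Let $V$ be the set of bounded sequences in $\mathbb Z^\omega$. Put $h(p)=\limsup_i p(i)$ and $V_j=h^{-1}(j)$. An *edge* is a pair $\{p,q\}\subseteq V$ with $|h(p)-h(q)|=1$. Its *depth* is the least $i$ with $p(i)\ne q(i)$.

Let $X$ consist of all edges and all singletons $\{p\}$, $p\in V$. Edges are isolated, and a base at $\{p\}$ is given by the sets
$$\mathrm{St}_n(p)=\{x\in X: p\in x\text{ and } q|n=p|n\text{ for all }q\in x\}.$$
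Write $O_n(\{p\})=\mathrm{St}_n(p)$, and $O_n(x)=\{x\}$ for an edge $x$.

The space $X$ is first countable. It is coded, because listing the elements of $x$ with the largest and the smallest value of $h$ defines a continuous injection $X\to\mathbb Z^\omega\times\mathbb Z^\omega$.

Put $W=\{(x,y)\in X^2:x\cap y\neq\emptyset\}$, and for $k\in\omega$ put
$$X_k^+=\{x: h(p)>k\text{ for some }p\in x\},\qquad X_k^-=\{x: h(p)<-k\text{ for some }p\in x\}.$$

**Lemma 2.**

1. *$W$ is reflexive, symmetric and clopen in $X^2$.*
2. *The sets $X_k^+$ and $X_k^-$ are open and disjoint, and they decrease with $k$. If $(x,y)\in W$ and $x\in X_{k+1}^\pm$, then $y\in X_k^\pm$.*
3. *For no $k$ is there a continuous $g:X\to\mathbb R$ with $g\ge1$ on $X_k^+$ and $g\le0$ on $X_k^-$.*

*Proof.* (1) The set $W=\bigcup_p\mathrm{St}_0(p)^2$ is open. If $x\cap y=\emptyset$, choose $n$ so that the elements of $x\cup y$ have distinct restrictions to $n$. Then $O_n(x)\times O_n(y)$ misses $W$.

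(2) This follows from the definitions, since $h$ varies by at most $1$ on each $x\in X$.

(3) Suppose $g$ exists. Put $N=k+1$ and $\delta=1/(4N)$. For a finite sequence $t$ and $|j|\le N$, let $C_j(t)=t^\frown\{-N,\dots,j\}^\omega$. This set is compact, and $V_j\cap C_j(t)$ is a dense $G_\delta$ in it. By downward induction we find $t_j$ such that
$$g(\{p\})\ge 1-(N-j)\delta\quad\text{for all }p\in V_j\cap C_j(t_j).$$

Take $t_N$ empty. Given $t_j$ with $j>-N$, choose for each $p\in V_j\cap C_j(t_j)$ a number $n(p)$ such that $g\ge g(\{p\})-\delta$ on $\mathrm{St}_{n(p)}(p)$. By Baire's theorem there are $n$ and an extension $t_{j-1}$ of $t_j$ such that $C_j(t_{j-1})$ lies in the closure of $D=\{p:n(p)=n\}$.

Let $q\in V_{j-1}\cap C_{j-1}(t_{j-1})$, and choose $p_i\in D$ converging to $q$ in $\mathbb Z^\omega$. The edges $\{p_i,q\}$ converge to $\{q\}$ in $X$, and they lie in $\mathrm{St}_n(p_i)$ for large $i$. Hence $g(\{q\})\ge1-(N-j+1)\delta$, as required.

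For $j=-N$ we obtain a point of $X_k^-$ at which $g\ge1/2$, a contradiction. ∎

## 4. Stably trivial maps

Call a continuous map $e:E\to B$ *stably trivial* if there are a coded tame abelian topological group $A$ and a homeomorphism $E\times A\to B\times A$ over $B$, that is, one of the form
$$(z,a)\mapsto(e(z),\tau(z,a)).$$
The next lemma is the source of all our nonassociative structures.

**Lemma 3.** *Let $Y\ne\emptyset$, and let $\rho_1,\rho_2,\rho_3:R\to Y$ be continuous maps such that $(\rho_i,\rho_j):R\to Y^2$ is stably trivial for all $i<j$. Then, for some coded tame group $A$, the space $Q=Y\times A^3$ carries a topological quasigroup structure with the following property. Whenever $\xi_1\xi_2=\xi_3$, there is $r\in R$ such that $\rho_i(r)$ is the $Y$-coordinate of $\xi_i$ for $i=1,2,3$.*

*Proof.* Passing to a product, we may use the same group $A$ for all three maps. Let $\tau_k:R\times A\to A$ belong to the pair that omits $k$. Let $T$ be the space of all $(r,(a_{ik}))\in R\times A^{3\times3}$ satisfying the three equations
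$$\tau_k(r,a_{kk})=a_{ik}+a_{jk},\qquad\{i,j,k\}=\{1,2,3\}.\tag{$E_k$}$$
Define $q_i:T\to Q$ by $q_i(r,(a_{lk}))=(\rho_i(r),a_{i1},a_{i2},a_{i3})$.

Prescribe the values of $q_i$ and $q_j$ arbitrarily. Equation $(E_k)$ then has exactly one solution $(r,a_{kk})$ with the prescribed $\rho_i(r)$ and $\rho_j(r)$, and this solution depends continuously on the data. Equations $(E_i)$ and $(E_j)$ then determine $a_{ki}$ and $a_{kj}$ continuously.

Thus each $(q_i,q_j):T\to Q^2$ is a homeomorphism. The rule $q_1(t)\,q_2(t)=q_3(t)$ defines the required quasigroup. ∎

We now produce stably trivial maps. Let $\Gamma$ be a discrete abelian group of cardinality $\mathfrak c$, and let $I=\mathbb Z^{<\omega}\times\mathbb Z$. Let $A_0$ be the group of finitely supported functions $I\to\Gamma$. For $p\in V$ put
$$\Lambda(p,m)=\{(p|i,h(p)):i\ge m\},\qquad J_p=\{(p|i,j):i\in\omega,\ j\ne h(p)\}.$$

Each $V_j$ is Borel in $\mathbb Z^\omega$, so it carries a finer Polish topology [10, Theorem 13.1]. Let $V^*$ be the topological sum of these Polish spaces. Give $A_0$ the group topology whose base at $0$ consists of the subgroups
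$$\Big\{a: a=0\text{ on }F\cup\bigcup_{p\in K}J_p\Big\},\qquad F\subseteq I\text{ finite},\quad K\subseteq V^*\text{ compact}.$$

The group $A_0$ is coded, since it injects continuously into $\Gamma^I$. It is tame with parameter space $V^*\sqcup I$, where $I$ is discrete. Indeed, for each $a$ the set $\{p:a|J_p\ne0\}$ is a finite union of clopen sets of the form $\{p:t\subset p,\ h(p)\ne j\}$.

We will use the following property.

> $(*)$ For each $p\in V$ and each neighbourhood $U$ of $0$, there is $m$ such that $U$ contains all elements supported in $\Lambda(p,m)$.

To see this, note that $K\setminus V_{h(p)}$ is compact in $\mathbb Z^\omega$ and omits $p$. For large $m$ none of its elements extends $p|m$, and $\Lambda(p,m)$ misses $F\cup\bigcup_{q\in K}J_q$.

**Lemma 4.** *There is a homeomorphism $\Theta:X\times A_0\to W\times A_0$ of the form $\Theta(x,a)=(x,y,b)$.*

*Proof.* Choose pairwise disjoint sets $\Gamma_p\subseteq\Gamma\setminus\{0\}$, $p\in V$, each of cardinality $\mathfrak c$. Let $E_i(p)$ be the set of edges of depth $i$ containing $p$. Fix bijections
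$$\theta_{p,i}:\Gamma\to(\{\mathsf{go}\}\sqcup E_i(p))\times\Gamma\quad\text{with}\quad\theta_{p,i}(\gamma)=(\mathsf{go},\gamma)\text{ for }\gamma\notin\Gamma_p .$$
To *read* $(p,i)$ in an element of $A_0$ means to apply $\theta_{p,i}$ to its value at the coordinate $(p|i,h(p))$, overwrite that value by the second component, and *return* the first component.

Given $(x,a)$, run the following procedure on $a$.

* If $x=\{p\}$, read $(p,0),(p,1),\dots$ until an edge is returned, and let $y$ be that edge. If no edge is ever returned, let $y=\{p\}$.
* If $x=\{p,q\}$ has depth $n$ and $h(p)>h(q)$, read $(p,0),(q,0),\dots,(p,n),(q,n)$ until an edge is returned.
  * If no edge is returned, let $y=x$.
  * If an edge other than $x$ is returned, let $y$ be that edge.
  * If $x$ itself is returned, by the reading $(v,n)$, continue with $(v,n+1),(v,n+2),\dots$ until an edge is returned. Let $y$ be that edge, or $y=\{v\}$ if there is none.

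Let $b$ be the final state of $a$. It has finite support, because zero values are never changed. Put $\Theta(x,a)=(x,y,b)$.

*Bijectivity.* For each $(x,y)\in W$, exactly one sequence of readings and returned symbols leads from $x$ to $y$. Call it the *transcript* of $(x,y)$. No coordinate is read twice. So, given $(x,y,b)$, the unique preimage is found by applying the maps $\theta_{v,i}^{-1}$ along the transcript. It has finite support, since at most two returned symbols differ from $\mathsf{go}$.

*Continuity in both directions.* Fix $\Theta(x,a)=(x,y,b)$. Take $m$ larger than the depths of those of $x,y$ that are edges. If $x=\{p\}$, require also that $a$ takes no value in $\Gamma_q$ for any $q\ne p$ with $q|m=p|m$. All large $m$ qualify, because $a$ takes finitely many values and the sets $\Gamma_q$ are disjoint.

Let $F$ be the set of coordinates read in the transcript of $(x,y)$, omitting $\Lambda(v,m)$ if $y=\{v\}$. This set is finite. Put $J=F$ if $x$ is an edge, and $J=F\cup J_p$ if $x=\{p\}$.

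We claim that if $x'\in O_m(x)$ and $\Theta(x',a')=(x',y',b')$, then
$$a'|J=a|J\iff y'\in O_m(y)\text{ and }b'|J=b|J.\tag{1}$$
We also claim that, when these conditions hold, $(b'-b)-(a'-a)$ is zero if $y$ is an edge, and is supported in $\Lambda(v,m)$ if $y=\{v\}$.

First let $x'=x$. The condition $y'\in O_m(y)$ says exactly that the transcript of $(x,y')$ begins with the same readings of $F$, returning the same symbols, as that of $(x,y)$. After these readings the procedure either stops or reads only in $\Lambda(v,m)$. When $x=\{p\}$, no coordinate in $J_p$ is read. Both claims now follow from the bijectivity of the maps $\theta_{v,i}$.

In the remaining case, $x=\{p\}$ and $x'=\{p,q\}$ has depth $n\ge m$. The readings $(q,i)$ with $i\le n$ use coordinates in $J_p$. On $J_p$ we have $a=b$, and no value of $a$ lies in $\Gamma_q$. Under either side of (1), every such reading that is performed returns $\mathsf{go}$ and changes nothing:

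* under the left side, because $a'=a$ on $J_p$;
* under the right side, because $p\in y'$ forces the symbol $\mathsf{go}$, and $b'=b=a$ on $J_p$.

In particular, $(q,n+1)$ is never read. Apart from these idle readings, the procedure reads $(p,0),(p,1),\dots$ in order. Since $x'\in\mathrm{St}_m(p)$, the condition $y'\in O_m(y)$ again says that the readings of $F$ return the same symbols as for $(x,y)$. The claims follow as before.

Finally, let $U$ be an open subgroup of $A_0$. By $(*)$, for large $m$ the difference $(b'-b)-(a'-a)$ above lies in $U$. Under the conditions in (1) we then have $a'-a\in U$ if and only if $b'-b\in U$. The elements vanishing on $J$ form an open subgroup, so both $\Theta$ and $\Theta^{-1}$ are continuous. ∎

**Lemma 5.**

1. *If all maps in a tower $\dots\to B_1\to B_0\to B_{-1}$ are stably trivial, then so is $\varprojlim B_n\to B_{-1}$.*
2. *Let $B$ be a space. For each $c$ in a countable set, let $B^c\subseteq B$ be clopen, let $g^c:B^c\to X^{m_c}$ be continuous, where $m_c\in\omega$, and let $E^c$ be a clopen subset of*
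$$\{(b,x)\in B^c\times X^{m_c}:(g^c(b)_i,x_i)\in W\text{ for all }i<m_c\}.$$
*If the projection $E=\bigsqcup_cE^c\to B$ has a continuous section, then it is stably trivial.*

*Proof.* (1) Let $A_n$ and $\tau_n$ belong to $B_n\to B_{n-1}$. Use the group $\prod_nA_n$ and the map
$$((z_n),(a_n))\mapsto\big(z_{-1},(\tau_n(z_n,a_n))_{n\ge0}\big).$$
Its inverse recovers $(z_0,a_0),(z_1,a_1),\dots$ successively and continuously.

(2) Apply Lemma 4 in each of the $m_c$ coordinates. This shows that $E^c\times A_0^\omega$ is homeomorphic over $B$ to a clopen subset of $B\times A_0^\omega$. Hence $E\times A_0^\omega$ is homeomorphic over $B$ to a clopen set $E'\subseteq B\times G$, where $G=A_0^\omega\times\mathbb Z$. Subtracting a continuous section, we may assume that $B\times\{0\}\subseteq E'$.

We now use a form of the Eilenberg swindle. Let $G^{(\omega)}$ be the subgroup of finitely supported sequences in the product $G^\omega$. Given $(b,u)\in E'$ and $(u_i)\in G^{(\omega)}$, let $i_0<i_1<\cdots$ list the cofinite set of indices $i$ with $(b,u_i)\in E'$. Put
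$$u'_{i_0}=u,\qquad u'_{i_{j+1}}=u_{i_j},\qquad u'_i=u_i\text{ for all other }i.$$
The sequence $(u'_i)$ yields the same list of indices. So we have a bijection $E'\times G^{(\omega)}\to B\times G^{(\omega)}$ over $B$.

Since $E'$ is clopen, each $i_j$ is a locally constant function on either side. Thus every coordinate of the bijection, and of its inverse, is locally a coordinate projection. The bijection is therefore a homeomorphism.

We obtain $E\times A_0^\omega\times G^{(\omega)}\cong B\times G^{(\omega)}$ over $B$. Multiplying by $A_0^\omega$ and using $A_0^\omega\times A_0^\omega\cong A_0^\omega$ gives stable triviality, with the coded tame group $A_0^\omega\times G^{(\omega)}$. ∎

## 5. The extension step

Call a topological quasigroup *filtered* if it has a decreasing sequence of congruences $\equiv_n$ (for all three operations) whose intersection is equality, such that each $\equiv_n$ has countably many classes, all open. Filtered quasigroups are coded.

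**Lemma 6.** *Let $Z\neq\emptyset$ be coded, let $H$ be a tame topological quasigroup, and let $g:Z\to H$ be continuous. Then $g=\pi\circ i$, where $i:Z\to F$ is a continuous map to a filtered tame quasigroup and $\pi:F\to H$ is a continuous homomorphism.*

*Proof.* Let $F=F(Z)$ be the abstract free quasigroup on $Z$, let $i$ be the inclusion, and let $\pi$ be the homomorphism extending $g$. Fix a continuous injection $c:Z\to2^\omega$. The map $z\mapsto c(z)|n$ induces a homomorphism $\pi_n$ from $F$ to the countable free quasigroup $F(2^n)$, which we make discrete. The kernels of the $\pi_n$ decrease.

Any two elements of $F$ lie in the subquasigroup generated by a finite set $Z_0\subseteq Z$. For large $n$, the map $Z_0\to2^n$ is injective and so has a left inverse. Hence $\pi_n$ is injective on that subquasigroup, and the $\pi_n$ separate points.

Give $F$ the topology induced by the injective homomorphism $(\pi,\pi_0,\pi_1,\dots):F\to H\times\prod_nF(2^n)$. It is tame by Lemma 1, and the other assertions are clear. ∎

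**Proposition 7.** *Let $H$ be a coded tame topological quasigroup. There are a coded tame topological quasigroup $Q$ and maps $f_k$, $k\in\omega$, from $Q$ to the nonempty finite subsets of $H$, such that:*

* **(F1)** *$f_k(\xi)\subseteq f_{k+1}(\xi)$;*
* **(F2)** *$\{\xi:f_k(\xi)\subseteq U\}$ is open for every open $U\subseteq H$;*
* **(F3)** *$f_k(\xi*\eta)\subseteq f_{k+1}(\xi)*f_{k+1}(\eta)$ for each $*\in\{\cdot,\backslash,/\}$;*
* **(F4)** *there is a continuous $s:H\to Q$ with $f_k(s(u))=\{u\}$ for all $u$ and $k$;*
* **(F5)** *for all $u,v\in H$ there is a continuous $\iota:X\to Q$ such that, for every $k$, $f_k(\iota(x))=\{u\}$ for $x\in X_k^+$ and $f_k(\iota(x))=\{v\}$ for $x\in X_k^-$.*

*Proof.* Apply Lemma 6 to the identity of $H$. A solution for $F$ gives one for $H$: use $\pi\circ f_k$, $s\circ i$, and the points $i(u),i(v)$. So we may assume that $H$ is filtered by congruences $\equiv_n$.

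The idea is to use $H$-valued functions of Boolean variables, with a point of $X$ attached to each variable. A point near one end of $X$ fixes the value of its variable. A point in the middle leaves the value undecided.

**Step 1: the space $Y$.** Let $S=\omega\times\omega$ and $\Omega=2^S$. Let $\mathcal X=(X^{<\omega})^\omega$, where $X^{<\omega}=\bigsqcup_{m\in\omega} X^m$. For $w=(w_n)\in\mathcal X$ put
$$S_n(w)=\{(m,i):m\le n,\ i<|w_m|\},\qquad S(w)=\bigcup_nS_n(w).$$
The *letter* of $w$ at the *slot* $(m,i)\in S(w)$ is $w_m(i)\in X$.

Let $Y$ be the subspace of $\mathcal X\times LC(\Omega,H)$ consisting of the pairs $(w,\varphi)$ such that
$$\text{for every } n,\text{ the }\equiv_n\text{-class of }\varphi(\sigma)\text{ depends only on }\sigma|S_n(w).\tag{2}$$

For such a pair, $\varphi(\sigma)$ depends only on $\sigma|S(w)$. Being locally constant, $\varphi$ also depends on only finitely many coordinates. Hence it depends only on $\sigma|S_n(w)$ for some $n$.

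The reduction of $\varphi$ modulo $\equiv_n$ lies in the countable set $LC(\Omega,H/{\equiv_n})$ and is a locally constant function of $\varphi$. It follows that $Y$ is coded. It is tame by Lemma 1.

**Step 2: the space $R$.** For $w^1,w^2,w^3\in\mathcal X$, put $T_n=\bigcup_{j=1}^3\{j\}\times S_n(w^j)$. Call $(j,t)\in T_n$ a slot of *index* $j$; it carries the letter of $w^j$ at $t$. A *linking of level $n$* is an equivalence relation on $T_n$ such that:

* every class has at least two members, and its members have distinct indices;
* the letters at any two slots in the same class are $W$-related.

Regard a triple $(\sigma^1,\sigma^2,\sigma^3)\in\Omega^3$ as a function on $\{1,2,3\}\times S$. It *respects* an equivalence relation if it is constant on each class.

Let $R$ consist of all tuples $(y^1,y^2,y^3,(\sim_n)_{n\in\omega})$, where $y^j=(w^j,\varphi^j)\in Y$, each $\sim_n$ is a linking of level $n$, ${\sim_n}\subseteq{\sim_{n+1}}$, and
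$$\varphi^1(\sigma^1)\,\varphi^2(\sigma^2)\equiv_n\varphi^3(\sigma^3)\quad\text{for every triple respecting }\sim_n.\tag{3}$$
Each $\sim_n$ ranges over the countable discrete set of finite relations on $\{1,2,3\}\times S$. Give $R$ the resulting subspace topology of the product, and let $\rho_j$ be the projection to $y^j$.

The classes of ${\sim}=\bigcup_n{\sim_n}$ also have members with distinct indices, so they have at most three members. Two classes of $\sim_n$ therefore never merge, and $\sim$ restricts to $\sim_n$ on $T_n$. For triples respecting $\sim$, condition (3) holds for every $n$ and so becomes an equality.

**Step 3: the maps $(\rho_i,\rho_j)$ are stably trivial.** Condition (3) can be rewritten using either division, so the three cases have the same proof. We treat $(\rho_1,\rho_2)$.

Put $B_{-1}=Y^2$. Let $B_n$ be the space of tuples
$$(y^1,y^2;\ w^3_0,\dots,w^3_n;\ \sim_0,\dots,\sim_n)$$
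in which the $\sim_m$ are increasing linkings of levels $m\le n$ satisfying:

> $(D_m)$ For triples respecting $\sim_m$, the $\equiv_m$-class of $\varphi^1(\sigma^1)\varphi^2(\sigma^2)$ is determined by $\sigma^3$.

We check that Lemma 5(2) applies to $B_n\to B_{n-1}$. Split $B_n$ according to the countably many values of $c=(|w^3_n|,\sim_n)$.

For fixed $c$, consider the requirements that do not mention letters. They involve only finitely many word lengths, the relation $\sim_{n-1}$, and the reductions of $\varphi^1,\varphi^2$ modulo $\equiv_n$. So they define a clopen set $B^c\subseteq B_{n-1}$. Each slot of $w^3_n$ is linked to a slot of index $1$ or $2$. Choose one such slot for each, and let $g^c$ list their letters. The remaining requirements say that certain letters are $W$-related. They define a clopen set $E^c$ of the form required in Lemma 5(2).

To define a section, start with the classes of $\sim_{n-1}$ (none if $n=0$), together with a singleton for each slot of $w^1_n$ and $w^2_n$. Use a fixed ordering of $\{1,2,3\}\times S$ to list those of these sets that have no member of index $3$. To each of them add a new slot of $w^3_n$, carrying a copy of the letter at its first member.

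The result is a linking $\sim_n$ in which every class has a member of index $3$. So for triples respecting it, $\sigma^3$ determines $\sigma^1|S_n(w^1)$ and $\sigma^2|S_n(w^2)$, and $(D_n)$ follows from (2). The section is continuous, because it copies letters by a locally constant rule.

By Lemma 5, $\varprojlim B_n\to Y^2$ is stably trivial. It remains to show that the continuous map $R\to\varprojlim B_n$ that forgets $\varphi^3$ is a homeomorphism.

Fix $z\in\varprojlim B_n$. Given $\sigma^3\in\Omega$, define $\sigma^1,\sigma^2$ by setting $\sigma^j(t)=\sigma^3(t')$ if $(j,t)\sim(3,t')$, and $\sigma^j(t)=0$ if there is no such $t'$. The triple respects $\sim$ and depends continuously on $\sigma^3$. We are forced to put
$$\varphi^3(\sigma^3)=\varphi^1(\sigma^1)\varphi^2(\sigma^2).\tag{4}$$
This function is locally constant, and (3) holds by $(D_n)$. Changing $\sigma^3$ outside $S_n(w^3)$ does not affect whether a triple respects $\sim_n$. Hence (3) implies (2) for $(w^3,\varphi^3)$. The forgetful map is thus bijective.

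To see that $\varphi^3$ depends continuously on $z$, choose $n$ so that each $\varphi^j$, $j=1,2,3$, depends only on the coordinates in $S_n(w^j)$. A triple respecting $\sim_n$ agrees on $T_n$ with a triple respecting $\sim$. So (4) holds for every triple respecting $\sim_n$.

Prescribe a neighbourhood $O_d$ of each value $d$ of $\varphi^3$. Choose neighbourhoods $O^1_a$ and $O^2_b$ of the finitely many values of $\varphi^1$ and $\varphi^2$ such that $O^1_aO^2_b\subseteq O_{ab}$ whenever $ab$ is a value of $\varphi^3$. Every $\tilde z$ close enough to $z$ has the same $\sim_n$ and satisfies $\tilde\varphi^j(\sigma)\in O^j_{\varphi^j(\sigma)}$ for $j=1,2$ and all $\sigma$. The triple used to compute $\tilde\varphi^3(\sigma^3)$ respects $\sim_n$, so
$$\tilde\varphi^3(\sigma^3)\in O^1_{\varphi^1(\sigma^1)}O^2_{\varphi^2(\sigma^2)}\subseteq O_{\varphi^3(\sigma^3)}$$
for every $\sigma^3$. This proves continuity.

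**Step 4: the maps $f_k$.** Let $Q=Y\times A^3$ be the quasigroup given by Lemma 3. It is coded and tame.

Let $\Omega_k(w)$ be the set of $\sigma\in\Omega$ that equal $1$ at all slots of $w$ with letter in $X_k^+$ and equal $0$ at all slots with letter in $X_k^-$. These sets are nonempty and increase with $k$. If $\xi\in Q$ has $Y$-coordinate $(w,\varphi)$, put
$$f_k(\xi)=\varphi(\Omega_k(w)).$$
This is a nonempty finite set, and (F1) holds.

*(F2).* Suppose that $\varphi(\Omega_k(w))\subseteq U$ and that $\varphi$ depends only on the coordinates in $S_n(w)$. For $(w',\varphi')$ close to $(w,\varphi)$, we have $S_n(w')=S_n(w)$, and the letters at these slots that lay in $X_k^\pm$ remain there. We also have $\varphi'(\varphi^{-1}(U))\subseteq U$. Each $\sigma\in\Omega_k(w')$ then agrees on $S_n(w)$ with a member of $\Omega_k(w)$. Hence $\varphi(\sigma)\in U$, and so $\varphi'(\sigma)\in U$.

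*(F3).* Let $\xi_1\xi_2=\xi_3$, and take the corresponding point of $R$. Fix $i\in\{1,2,3\}$ and $\sigma^i\in\Omega_k(w^i)$. Extend $\sigma^i$ to a triple respecting $\sim$ as follows. A class with a member of index $i$ receives the value of $\sigma^i$ at that member. Any other class receives $1$ if one of its letters lies in $X_{k+1}^+$, and $0$ otherwise. The remaining coordinates are arbitrary.

If a class has a letter in $X_{k+1}^+$, then all its letters lie in $X_k^+$ by Lemma 2(2), and it receives $1$ under either rule. If it has a letter in $X_{k+1}^-$, then all its letters lie in $X_k^-$, and it receives $0$. Thus $\sigma^j\in\Omega_{k+1}(w^j)$ for $j\ne i$. Since $\varphi^1(\sigma^1)\varphi^2(\sigma^2)=\varphi^3(\sigma^3)$, the choices $i=3,2,1$ give (F3) for $\cdot,\backslash,/$ respectively.

*(F4) and (F5).* In both cases take the $A^3$-coordinate to be $0$. For $s(u)$, let all words be empty and let $\varphi$ be constantly $u$. For $\iota(x)$, let $w_0$ be the one-letter word $x$ and let the other words be empty. Put $\varphi(\sigma)=u$ if $\sigma(0,0)=1$, and $\varphi(\sigma)=v$ otherwise. ∎

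## 6. Proofs of the theorems

### Proof of Theorem A

Let $H_0=\{0,1\}$ be the discrete group of order two. Apply Proposition 7 repeatedly to obtain quasigroups $H_{m+1}$, maps $f^m_k$ from $H_{m+1}$ to the finite subsets of $H_m$, and maps $s_m:H_m\to H_{m+1}$. We apply $f^m_k$ to a set by taking the union of its values.

**The quasigroup.** A *thread* is a sequence $\xi=(\xi_m)_{m\ge m_0}$ with $\xi_m\in H_m$ and
$$f^m_k(\xi_{m+1})=\{\xi_m\}\quad\text{for all }m\ge m_0\text{ and all }k.$$
Let $L$ be the set of threads modulo eventual equality. By (F3), the three operations applied coordinatewise take threads to threads. So $L$ is a quasigroup.

For $\xi\in L$ and $m,k\in\omega$, put
$$\Phi_{m,k}(\xi)=f^m_kf^{m+1}_k\cdots f^{n-1}_k(\xi_n)\subseteq H_m,$$
where $n$ is large. This nonempty finite set does not depend on $n$, increases with $k$, and equals $\{\xi_m\}$ if $m\ge m_0$. Also $\Phi_{m,k}=f^m_k\circ\Phi_{m+1,k}$.

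For each operation $*$ we have
$$\Phi_{m,k}(\xi*\eta)\subseteq\Phi_{m,k+1}(\xi)*\Phi_{m,k+1}(\eta).\tag{5}$$
The essential point is that the loss in the index $k$ does not accumulate. Indeed, (5) is clear for large $m$. If it holds for $m+1$, then by (F3)
$$\Phi_{m,k}(\xi*\eta)\subseteq f^m_k\big(\Phi_{m+1,k+1}(\xi)*\Phi_{m+1,k+1}(\eta)\big)\subseteq\Phi_{m,k+1}(\xi)*\Phi_{m,k+1}(\eta).$$

**The topology.** For $U\subseteq H_m$ put
$$N(m,k,U)=\{\xi\in L:\Phi_{m,k}(\xi)\subseteq U\}.$$
Give $L$ the topology generated by these sets with $U$ open. For open $U$ we have
$$N(m,k,U)=N(m+1,k,U'),\qquad U'=\{\zeta:f^m_k(\zeta)\subseteq U\},\tag{6}$$
and $U'$ is open by (F2). So finitely many generating sets can be rewritten with a common, arbitrarily large $m$. It follows that the sets $N(m,k,U)$, with $m\ge m_0$, $k\in\omega$ and $U$ an open neighbourhood of $\xi_m$, form a base at $\xi$.

If $\xi\ne\eta$, then $\xi_m\ne\eta_m$ for all large $m$. Disjoint neighbourhoods of these points in $H_m$ give disjoint neighbourhoods of $\xi$ and $\eta$. So $L$ is Hausdorff.

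If $U_1*U_2\subseteq U$ in $H_m$, then (5) gives
$$N(m,k+1,U_1)*N(m,k+1,U_2)\subseteq N(m,k,U).$$
Hence all three operations of $L$ are continuous.

Define $j_m:H_m\to L$ by $j_m(u)=(u,s_mu,s_{m+1}s_mu,\dots)$. It is injective, since $\Phi_{m,0}(j_m(u))=\{u\}$. It is continuous, since for $n>m$ the preimage of $N(n,k,U)$ is $(s_{n-1}\cdots s_m)^{-1}(U)$. Every $H_m$ is coded and $|H_1|=\mathfrak c$, so $|L|=\mathfrak c$.

**Continuous functions are constant.** Suppose that $g:L\to\mathbb R$ is continuous and nonconstant. After an affine change, $g(\xi)>1$ and $g(\eta)<0$ for some $\xi,\eta\in L$. By (6) we can choose $m$, $k$ and open sets $U_1\ni\xi_m$, $U_2\ni\eta_m$ such that $g>1$ on $N(m,k,U_1)$ and $g<0$ on $N(m,k,U_2)$.

Let $\iota:X\to H_{m+1}$ be given by (F5) for $u=\xi_m$ and $v=\eta_m$. We have
$$\Phi_{m,k}(j_{m+1}\iota(x))=f^m_k(\iota(x)).$$
So the continuous function $g\circ j_{m+1}\circ\iota$ is greater than $1$ on $X_k^+$ and negative on $X_k^-$. This contradicts Lemma 2(3).

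**The remaining properties.** Fix $\xi\in L$. For $m\ge m_0$, let $(U^m_\lambda)_{\lambda\in P_m}$ witness the tameness of $H_m$ at $\xi_m$. Take the Polish space $\bigsqcup_{m\ge m_0}P_m\times\omega$, and assign to $(\lambda,k)\in P_m\times\omega$ the set $N(m,k,U^m_\lambda)$.

Condition (T1) holds because the values of $\Phi_{m,k}$ are finite. Condition (T2) holds because a compact set meets only finitely many summands $P_m\times\{k\}$, and
$$\bigcap_{\lambda\in K}N(m,k,U^m_\lambda)=N(m,k,U^m_K).$$
So $L$ is tame. By Lemma 1 it has the strong Pytkeev property and an $\omega^\omega$-base.

Since $H_m$ is coded, there are open sets $G_{m,n}$ with $\bigcap_nG_{m,n}=\{\xi_m\}$. Then
$$\{\xi\}=\bigcap_{m\ge m_0}\bigcap_n N(m,0,G_{m,n}),$$
so every point of $L$ is a $G_\delta$. Make $L$ a loop as in the introduction. Its diagonal is the preimage of the unit under left division, and hence is a $G_\delta$. ∎

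### Proof of Theorem B

Keep the notation above. Write $j_0(1)=(u_m)$ and $j_0(0)=(v_m)$. Let $\iota_m:X\to H_{m+1}$ be given by (F5) for $u_m$ and $v_m$.

Let $Z=(X\times\omega)\cup\{\infty\}$, where $X\times\omega$ is open with its product topology, and the sets
$$\{\infty\}\cup\{(x,m):x\in X_k^+,\ m\ge k\},\qquad k\in\omega,$$
form a base at $\infty$. Each $X\times\{m\}$ is clopen, so $Z$ is coded.

Define $g:Z\to L$ by $g(x,m)=j_{m+1}\iota_m(x)$ and $g(\infty)=j_0(1)$. If $x\in X_k^+$ and $m\ge n$, then $\Phi_{n,k}(g(x,m))=\{u_n\}$. So $g$ is continuous. Factor $g=\pi\circ i$ through a filtered tame quasigroup $F$ by Lemma 6. Then $F$ is coded and has the strong Pytkeev property and an $\omega^\omega$-base.

Suppose that $F$ is completely regular. Choose a continuous $\gamma:F\to\mathbb R$ with $\gamma(i(\infty))=2$ that vanishes outside the open set $\pi^{-1}(N(0,0,\{1\}))$. For large $k$, the continuous function $x\mapsto\gamma(i(x,k))$ exceeds $1$ on $X_k^+$. It vanishes on $X_k^-$, because $\Phi_{0,0}(g(x,k))=\{0\}$ there. This contradicts Lemma 2(3). Making $F$ a loop completes the proof. ∎
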